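# Packing Balls into a Cube with Optimal Worst-Case Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical density for packing balls of arbitrary sizes into a three-dimensional cube. It is $\pi(9-5\sqrt3)/4\approx0.2668$, and two equal balls form a worst case. We also determine the critical density in dimension $d$ up to a factor $1+o(1)$. For large $d$, about $\sqrt{d/2}$ balls form an asymptotically worst case, and the two-ball bound is far from tight. The three-dimensional proof needs no computer assistance. It rests on an extension of the Meir–Moser theorem from boxes to arbitrary containers. This extension also raises the best bound in the conjecture of Soifer and Novotný on planar convex bodies from $1/4$ to $1/3$.

## 1 Introduction

It is NP-hard to decide whether given disks fit into a square [2]. This makes sufficient conditions that depend only on the total volume valuable. The best such condition is described by the *critical density*: the largest fraction of the container's volume up to which every set of objects can be packed.

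In the plane, the critical density is known for squares and disks in square and circular containers. The last of these four cases was settled by Fekete, Gurunathan, Juneja, Keldenich, Kleist and Scheffer [4], with the help of interval arithmetic. They ask what happens in three and more dimensions, for objects of bounded size, and for other shapes.

We treat balls in a cube. Let $T_d$ be the largest number such that every finite set of balls with diameters $s_i$ and $\sum s_i^d\le T_d$ can be packed into $[0,1]^d$. The critical density is $\delta_d=2^{-d}\omega_dT_d$, where $\omega_d$ is the volume of the ball of radius 1.

**Theorem 1.** *We have $T_3=(27-15\sqrt3)/2$. Thus every set of balls of total volume at most $\delta_3=\pi(9-5\sqrt3)/4$ can be packed into the unit cube, and no larger constant has this property.*

Each of the four planar problems has a worst case with two equal objects. This pattern ends in higher dimensions. Two balls only give $T_d=O(e^{-\sqrt d})$, whereas the true value is much smaller.

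**Theorem 2.** *As $d\to\infty$,*
$$T_d=(1+o(1))\,e^2\sqrt{d/2}\;e^{-\sqrt{2d}}.$$

The main tool for Theorem 1 is a volume criterion that makes no assumption on the shape of the free space.

**Theorem 3.** *Let $K\subseteq[0,1]^d$ be a convex body that meets every facet of the cube. Let $r_1\ge\dots\ge r_n>0$, and let $F\subset\mathbb R^d$ be compact with*
$$\operatorname{vol}(F)>r_2^d+\dots+r_n^d .$$
*Then translates of $r_1K,\dots,r_nK$ can be packed into $F+r_1K$.*

In applications, $F$ is the set of all positions at which the largest object fits. Two consequences concern other shapes and objects of bounded size.

**Corollary 4.**

*(a) Positive homothets of a planar convex body $K$ can be packed translatively into $K$ if their total area is at most $\frac13\operatorname{area}(K)$. For centrally symmetric $K$, the constant can be raised to $\frac37$.*

*(b) Squares of side at most $s\le1$ can be packed into the unit disk if their total area is at most $\pi-4s+2s^2$.*

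The upper bound in Theorem 1 is immediate.

**Lemma 5.** *Two balls of diameter $s>(3-\sqrt3)/2$ cannot be packed into the unit cube.*

*Proof.* Their centers lie in a cube of side $1-s$, so their distance is at most $\sqrt3(1-s)<s$. ∎

Section 2 describes the packing algorithm in three dimensions. Section 3 proves Theorem 3 and Corollary 4. Sections 4 and 5 analyze the subroutines and the algorithm, and Section 6 proves Theorem 2.

### 1.1 Related work: geometric packing

We refer to G. Fejes Tóth [3] for a survey. Moon and Moser [10] showed that the critical density for squares in a square is $1/2$. Meir and Moser [9] obtained $2^{1-d}$ for cubes in a cube. Their volume criterion is essentially the case of Theorem 3 in which $K$ is a cube and $F$ is a box.

The planar version of Theorem 1 was suggested by Demaine, Fekete and Lang [2] and proved by Fekete, Morr and Scheffer [6], who split the square recursively into triangles. Disks in a disk were settled by Fekete, Keldenich and Scheffer [5]. For $d\ge3$, enclosing each ball in a cube gives $T_d\ge2^{1-d}$, and in particular $\delta_3\ge\pi/24\approx0.131$. We know of no better earlier bound.

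Soifer [14] and Novotný [11] conjectured that Corollary 4(a) holds with the constant $1/2$. The best previous general bound was $1/4$, due to Januszewski [8]. Corollary 4(b) improves on the value $8/5$ of [4] for $s\le0.52$.

### 1.2 Related work: averaging and codes

The proof of Theorem 3 combines the layers of Meir and Moser with an averaging argument in the spirit of Blichfeldt [1]. Placing the largest objects by special rules, as we do for Theorem 1, is also the strategy of [4]. The upper bound in Theorem 2 is Plotkin's argument [13]. The lower bound uses Gaussian sign rounding, as in [7], and the matrix Bernstein inequality [15].

## 2 A worst-case optimal algorithm

In Sections 2, 4 and 5, the container is $[0,1]^3$. The balls have diameters $s_1\ge\dots\ge s_n$ with
$$\sum s_i^3\le T:=\frac{27-15\sqrt3}{2}=0.509618\ldots$$
The algorithm stops as soon as all balls are placed. We name the corners of the cube by binary strings.

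### 2.1 Outline of the algorithm

We place large balls at corners, along edges and on faces, until Theorem 3 applies to the rest.

Suppose that balls $1,\dots,k$ have been placed, and let $s=s_{k+1}$. The center of the next ball must lie in $Q=[s/2,1-s/2]^3$. It must avoid the *forbidden balls* $B_1,\dots,B_k$, where $B_i$ is open, is concentric with ball $i$, and has radius $(s_i+s)/2$. Define the *surplus* and the *deficit* by
$$G=\sum_{i\le k}s_i^3-\operatorname{vol}\Big(Q\cap\bigcup_{i\le k}B_i\Big),\qquad D(s)=T-s^3-(1-s)^3=T-1+3s(1-s).$$
We say that *the test succeeds* if $G>D(s)$. All remaining balls can then be packed at once (Lemma 6). There are three cases.

**(C1)** If $s_2+s_3>1$ and $s_1+s_2>4-2\sqrt2$, put ball 1 into corner 000 and ball 3 into corner 101. Put ball 2 along the edge from 110 to 111, as described in Section 5.1. Put balls $4,\dots,7$ into the corners 011, 001, 010, 100. The test then succeeds.

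**(C2)** Otherwise, place balls $1,\dots,8$ by Corner Packing. While the test fails, place the next ball by Edge Packing.

**(C3)** If Edge Packing gets stuck in (C2), remove all balls except the first eight. Place balls $9,\dots,14$ by Face Packing. While the test fails, place the next ball by Edge Packing.

### 2.2 Subroutines

**Corner Packing.** A ball *in a corner* touches the three faces at that corner. Balls $1,\dots,8$ go, in this order, into

- $000,111,110,101,011,100,010,001$ if $s_2+s_3\le1$;
- $000,110,101,011,111,100,010,001$ otherwise.

**Edge Packing.** Consider an edge whose corners hold balls of diameters $y\le y'$. It is *blocked* for a ball of diameter $x$ if $x+y+y'>1$. We choose an edge that is neither used nor blocked, and we are stuck if there is none. The new ball touches the two faces at this edge and the corner ball of diameter $y$.

**Face Packing.** Let $f=s_9$, and put
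$$\rho(y)=\frac y2+\sqrt{\frac{fy}2},\qquad m=\max\{\tfrac12,\rho(s_1)\}.$$
Each face receives one ball, which touches it. The two coordinates of its center parallel to the face are $(m,m)$ if the face contains 000, and $(1-m,1-m)$ otherwise.

## 3 Packing into arbitrary containers

*Proof of Theorem 3.* We prove the following statement by induction on $m=0,\dots,d$:

> If $F$ lies in an $m$-flat parallel to the first $m$ axes and $\operatorname{vol}_m(F)>\sum_{i\ge2}r_i^m$, then the objects can be packed into $F+r_1K$.

For $m=0$, the measure counts points. The hypothesis then says that $F$ is a point and $n=1$.

Let $m\ge1$. Write $F_t=F\cap\{x_m=t\}$ and $\ell(t)=\operatorname{vol}_{m-1}(F_t)$. Let $\tau_i$ be the infimum of all $t$ such that objects $1,\dots,i$ can be packed into
$$(F+r_1K)\cap\{x_m\le t+r_1\}.$$
Then $\tau_1\le\dots\le\tau_n$. Assume for contradiction that $\tau_n=\infty$.

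Fix $t$ with $\ell(t)>0$. Let $j\le n$ be the largest index such that $j=1$ or $\tau_{j-1}+r_j<t$. Let $i\in\{j,\dots,n\}$ be the largest index with
$$r_{j+1}^{m-1}+\dots+r_i^{m-1}<\ell(t).$$
Choose $p\in K$ with $p_m=1$. By induction, objects $j,\dots,i$ can be packed into
$$F_t+(r_1-r_j)p+r_jK .$$
By convexity, this set is contained in $F+r_1K$. It also lies in the slab $t+r_1-r_j\le x_m\le t+r_1$. By the choice of $j$, objects $1,\dots,j-1$ can be packed below this slab. Hence $\tau_i\le t$.

In particular $i<n$, and so $\ell(t)\le\sum_{h=j+1}^{i+1}r_h^{m-1}$. Every index $h$ in this sum satisfies $\tau_{h-1}\le\tau_i\le t$. By the maximality of $j$, it also satisfies $t\le\tau_{h-1}+r_h$. Therefore, for all $t$,
$$\ell(t)\le\sum_{h=2}^n r_h^{m-1}\,\mathbf 1\big[\tau_{h-1}\le t\le\tau_{h-1}+r_h\big].$$
Integration gives $\operatorname{vol}_m(F)\le\sum_{h\ge2}r_h^m$, a contradiction. ∎

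*Proof of Corollary 4.* By shrinking the objects and passing to a limit, we may assume that the area bounds are strict.

(a) The body $K$ has a circumscribed parallelogram of area $\gamma\operatorname{area}(K)$ with $\gamma\le2$ (see [3]). If $K$ is centrally symmetric, one can take $\gamma\le4/3$ [12]. Map this parallelogram affinely to the unit square, and apply Theorem 3 with $F=(1-r_1)K$. A packing exists whenever
$$\sum r_i^2<r_1^2+(1-r_1)^2/\gamma .$$
The right side is at least $1/(1+\gamma)$.

(b) The bound decreases in $s$, so we may assume that $s$ is the largest side. The admissible centers of an axis-parallel square of side $s$ form four copies of the set $\{x,y\ge s/2,\ x^2+y^2\le1\}$. Each copy has area at least $\pi/4-s+s^2/4$. Now apply Theorem 3. ∎

## 4 Analysis of subroutines

Decimal constants in inequalities are rounded in the safe direction. For $i<j$ we have $is_i^3+(j-i)s_j^3\le T$. Hölder's inequality gives
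$$s_i+s_j\le T^{1/3}\big(i^{-1/2}+(j-i)^{-1/2}\big)^{2/3}.$$
In particular,
$$s_1+s_2\le3-\sqrt3,\quad s_1+s_3<1.141,\quad s_1+s_6<1.022,\quad s_1+s_9<1,\quad s_2+s_5<1. \tag{1}$$
Also $s_9\le(T/9)^{1/3}<0.385$.

### 4.1 The test

**Lemma 6.** *If the test succeeds, all remaining balls can be packed. Moreover, $D(s)\le5.225\,s^3$ for all $s>0$.*

*Proof.* Let $F=Q\setminus\bigcup B_i$. If $G>D(s)$, then
$$\operatorname{vol}(F)=(1-s)^3-\sum_{i\le k}s_i^3+G>T-\sum_{i\le k+1}s_i^3\ge\sum_{i\ge k+2}s_i^3 .$$
Apply Theorem 3 with $K$ a ball of diameter 1.

The function $D(s)/s^3$ has its maximum at $s=1-\sqrt T$, where it equals $5.2249\ldots$ ∎

The *contribution* of a placed ball $i$ is $s_i^3-\operatorname{vol}(B_i\cap Q)$. For a ball placed by Edge Packing, we first remove from $B_i$ the forbidden ball of the corner ball that it touches. The surplus $G$ is at least the sum of all contributions.

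For a placed ball of diameter $x\ge s$, write
$$R=\frac{x+s}2,\qquad a=\frac{x-s}2,$$
so that $x=R+a$ and $R=s+a$. If the ball touches a face of the cube, its center has distance $a$ from the corresponding face of $Q$.

Cut the forbidden ball by the three coordinate planes through its center, and enclose the parts of thickness $a$ in prisms. This gives the following upper bounds for its volume inside $Q$.

| The ball touches | Volume inside $Q$ is at most |
|---|---|
| three faces at a corner | $\frac\pi6R^3+\frac{3\pi}4R^2a+3Ra^2+a^3$ |
| two faces at an edge | $\frac\pi3R^3+\pi R^2a+2Ra^2$ |
| one face | $\frac{2\pi}3R^3+\pi R^2a$ |

### 4.2 Corner Packing

Put $q(u)=1.036u+0.679u^2$.

**Lemma 7.** *A corner ball of diameter $x$ contributes at least*
$$g(x,s):=\tfrac14(x+s)^2(0.56x-0.084s)\ \ge\ s^3\big(0.476+q(x/s-1)\big).$$

*Proof.* By the table, the contribution is at least $(1-\frac\pi6)R^3+3(1-\frac\pi4)R^2a$, which is at least $g(x,s)$. For $x=s(1+u)$ we have $g(x,s)=s^3(0.476+q(u)+0.14u^3)$. ∎

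**Lemma 8.** *Outside Case (C1), Corner Packing produces a packing.*

*Proof.* Consider balls of diameters $x,y$ in corners at Hamming distance $h$. The squared distance of their centers is
$$h\Big(1-\frac{x+y}2\Big)^2+(3-h)\Big(\frac{x-y}2\Big)^2.$$
So they do not overlap in any of the following situations:

- $h\ge1$ and $x+y\le1+(x-y)^2/2$;
- $h=2$ and $x+y\le4-2\sqrt2$;
- $h=3$ and $x+y\le3-\sqrt3$.

Ball 1 and a ball $i\ge6$ satisfy the first condition. Otherwise (1) gives $s_1-s_i<0.21$, and hence $s_i>0.395$. Then $s_1^3+5s_i^3>(1-s_i)^3+5s_i^3>0.529>T$.

In the first arrangement, the pairs $(1,2),\dots,(1,5)$ are covered by (1). All pairs without ball 1 have diameter sum at most $s_2+s_3\le1$.

In the second arrangement, balls $1,\dots,4$ have pairwise $h=2$, and $s_1+s_2\le4-2\sqrt2$. The pair $(1,5)$ has $h=3$. All remaining pairs have diameter sum at most $s_2+s_5<1$. ∎

### 4.3 Edge Packing

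Consider a ball of diameter $x$ placed by Edge Packing next to a corner ball of diameter $y$. We assume $x\le y\le3x$; Lemma 12 shows that this always holds.

By symmetry, let the corner be 000 and let the edge be the first axis. The center of the ball is $(\xi,x/2,x/2)$, where
$$\xi=\frac y2+\sqrt{\Big(\frac{x+y}2\Big)^2-\frac{(y-x)^2}2}.$$
The radicand equals $x^2+(y-x)(5x-y)/4$. Hence
$$3x/2\le\xi\le y+x/2. \tag{2}$$

**Lemma 9.** *Balls placed by Edge Packing overlap neither each other nor the corner balls.*

*Proof.* The edge is not blocked, so (2) separates the ball from the corner ball at the far end. Since $s_1+s_9<1$, a plane parallel to a face separates it from each corner ball not on its edge. The same holds for two balls on disjoint edges.

Now let two edges share a corner, and let $x\le x'$ be the diameters of their balls. By (2) and the fact that its edge is not blocked, the larger ball has distance at least $x'$ from both faces perpendicular to its edge. The smaller ball lies within distance $x$ of one of these faces. ∎

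**Lemma 10.** *A ball that touches two adjacent faces contributes at least $-0.083s^3$. A ball placed by Edge Packing contributes at least $0.15s^3$.*

*Proof.* By the table, the contribution is at least
$$-0.0472s^3-0.2832s^2a+0.5752sa^2\ge-0.083s^3 .$$
For the second claim, we show that the forbidden balls of the edge ball and its corner ball share volume at least $0.237s^3$ inside $Q$.

Let $z$ be the point of contact, and let $\nu$ be the unit vector along the line of centers. One forbidden ball contains the ball of radius $s$ about $z+s\nu/2$. The other contains the ball of radius $s$ about $z-s\nu/2$.

Let $E$ be the ellipsoid centered at $z$ with semiaxis $s/2$ along $\nu$ and two further semiaxes $s/\sqrt2$. It lies in both of these balls, because
$$\frac{(1\pm c)^2}4+\frac{1-c^2}2\le1\qquad\text{for all } c.$$
The volume of $E$ is $\pi s^3/3$.

Let $W=E\cap\{x_2\ge z_2,\ x_3\ge z_3\}$. Then $W\subseteq Q$, for three reasons:

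- $z_2=z_3\ge s/2$;
- on the forbidden ball of the edge ball, $x_1\ge\xi-R\ge s/2$;
- on the forbidden ball of the corner ball, all coordinates are at most $y+s/2\le1-s/2$.

We have $\nu_2=\nu_3$ and $|\nu_2|=(y-x)/(y+x)\le1/2$. The ellipsoid is the image of the unit ball under the symmetric map $A$ with $A^2=\frac{s^2}2(I-\frac12\nu\nu^{\mathsf T})$, translated by $z$. The cosine of the angle between $Ae_2$ and $Ae_3$ is $-\nu_2^2/(2-\nu_2^2)\ge-1/7$. So $W$ corresponds to a wedge of the unit ball with angle at least $\arccos(1/7)$. Hence
$$\operatorname{vol}(W)\ge\tfrac16\arccos(1/7)\,s^3>0.237s^3. \qquad ∎$$

### 4.4 Face Packing

**Lemma 11.** *The contribution $c$ of a ball of diameter $x$ that touches a face satisfies*
$$c\ge-3s^3\qquad\text{and}\qquad c+x^3\ge-0.095s^3+2.575s^2a+11.43sa^2 .$$

*Proof.* The table gives
$$c\ge\Big(1-\frac{2\pi}3\Big)s^3+(6-3\pi)s^2a+(12-4\pi)sa^2+\Big(8-\frac{5\pi}3\Big)a^3 .$$
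For $a\ge0$, the right side is smallest at $a\approx0.715s$, where it exceeds $-2.83s^3$. Adding $x^3=(s+2a)^3$ gives the second claim. ∎

**Lemma 12.** *Whenever Edge Packing places a ball of diameter $x$, the corner ball it touches has diameter at most $3x$.*

*Proof.* By induction, all earlier edge balls satisfy the claim, so they have positive contributions. There are at most six face balls. Hence $G\ge-18x^3$.

For $x\le1/7$ we would have $G>-0.06>D(x)$, and the test would succeed. So $x>1/7$. The smaller corner ball on an unblocked edge has diameter at most $(1-x)/2<3x$. ∎

## 5 Analysis of the main algorithm

### 5.1 Analysis of (C1)

**Lemma 13.** *In Case (C1), all balls are packed.*

*Proof.* Let $p=(s_1+s_2)/2$. Then $p>0.5857$, and
$$2p^3+s_3^3\le T,\qquad s_3>1-s_2\ge1-p .$$
It follows that $p<0.608$ and $s_3<0.476$. The function $p+(T-2p^3)^{1/3}$ decreases in this range, so $s_2+s_3<1.062$. Since $s_2^3+s_3^3\ge1/4$, we also have $s_1<0.638$.

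Put $w=\sqrt{p^2-2(1-p)^2}$, so that $w<0.25$. Center ball 2 at
$$(1-s_2/2,\ 1-s_2/2,\ s_1/2+w).$$
It lies in the cube and touches ball 1. Balls 1 and 3 do not overlap, by (1).

The second coordinates of the centers of balls 2 and 3 differ by $1-(s_2+s_3)/2$. So these balls do not overlap if their third coordinates differ by at least $\sqrt{s_2+s_3-1}$. It thus suffices to show
$$1-\frac{s_1+s_3}2-w\ge\sqrt{s_2+s_3-1}.$$

- If $s_3\le0.435$, the left side exceeds $0.213$. The right side is less than $\sqrt{0.043}<0.208$.
- If $s_3>0.435$, then $p<0.598$ and $w<0.186$. The left side exceeds $0.257$, and the right side is less than $0.249$.

Finally,
$$\sum_{i\ge4}s_i^3\le T-2p^3-(1-p)^3<0.037 .$$
Hence $s_4<0.334$ and $s_8<0.2$. In particular $s_1+s_4<1$, so each of the balls $4,\dots,7$ is separated from every other placed ball by a plane parallel to a face.

For $s=s_8$, Lemmas 7 and 10 give $G\ge-0.083s^3>-0.01>D(s)$. So the test succeeds. ∎

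### 5.2 Analysis of (C2)

By Lemmas 6, 8 and 9, Case (C2) packs all balls unless Edge Packing gets stuck.

**Lemma 14.** *Suppose that in (C2), Edge Packing uses $j$ edges and then gets stuck at the ball of diameter $x=s_{9+j}$. Then $x>0.3$ and $s_2+s_3\le1$. Moreover, on each of the $12-j$ unused edges, the two corner balls have mean diameter at least $1/3$.*

*Proof.* Put $u_i=s_i/x-1\ge0$ for $i\le8$. The test has failed, so Lemmas 6, 7 and 10 give
$$\sum_{i\le8}q(u_i)+0.15j\le5.225-8\cdot0.476=1.417 .$$

Assume $x\le0.3$. On each blocked edge, the two values $u_i$ sum to more than $(1-3x)/x\ge1/3$. Every corner lies on three edges, so $\sum u_i\ge(12-j)/9$.

The linear terms on the left side are therefore at least $1.381+0.034j$. This exceeds $1.417$ for $j\ge2$. For $j\le1$, the quadratic terms add at least $0.679\,(11/9)^2/8>0.12$. Both cases are contradictory, so $x>0.3$.

If $s_2+s_3>1$, then $\sum_{i\le9}s_i^3\ge3/8+6\cdot0.027>T$, which is impossible. Finally, the mean diameter on a blocked edge is at least $\max\{x,(1-x)/2\}\ge1/3$. ∎

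### 5.3 Analysis of (C3)

We keep the number $j$ from Lemma 14. That lemma shows that balls 1 and 2 lie in the corners 000 and 111. It also shows that $0.3<f<0.385$, where $f=s_9$.

#### 5.3.1 The face balls fit

**Lemma 15.** *We have $\rho(s_1)+\rho(s_3)<1$.*

*Proof.* The test failed after eight balls. With $u_i=s_i/f-1$, Lemma 7 gives
$$q(u_1)+2q(u_3)\le D(f)/f^3-3.808 .$$
For $u\ge0$ we have $q(u)\ge1.85u-0.245$ and $2q(u)\ge1.85u$. Hence
$$1.85(u_1+u_3)\le D(f)/f^3-3.563 .$$
By concavity, $\rho(f(1+u))\le f(1.20711+0.85356u)$. Therefore
$$\rho(s_1)+\rho(s_3)\le0.7703f+0.4614\,D(f)/f^2 .$$
On $[0,1]$, the cubic $0.7703f^3+0.4614D(f)-f^2$ attains its maximum at $f\approx0.3495$. Its value there is less than $-0.0008$. ∎

**Lemma 16.** *In (C3), no face ball overlaps another placed ball.*

*Proof.* By Lemma 15, $m+\rho(s_3)\le1$. Consider a face ball of diameter $h\le f$.

*Corner balls.* Those not on its face are separated from it, because $s_1+s_9<1$. A corner ball of diameter $y$ on its face is avoided if the projections of the two centers onto the face have distance at least $\sqrt{hy}$. So it suffices that both coordinates of the projections differ by at least $\sqrt{fy/2}=\rho(y)-y/2$.

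For balls 1 and 2, both differences equal $m-y/2$, and $m\ge\rho(y)$. For the other corner balls, both differences are at least $1-m-y/2$, and $1-m\ge\rho(s_3)\ge\rho(y)$.

*Face balls.* Balls on opposite faces do not overlap, as $2f<1$. For adjacent faces, the centers differ in two coordinates by at least
$$1-m-f/2\ge\rho(f)-f/2=f/\sqrt2 .$$
So their distance is at least $f$.

*Edge balls.* Let $e\le s_{15}$ be the diameter of an edge ball. Some coordinate is constant along its edge and varies along the face. In this coordinate, the centers differ by at least $1-m-e/2$. It therefore suffices to show $e+f/2+m\le1$.

If $m=1/2$, this follows from $e\le f$ and $e\le1-2f$. The latter holds because the edge is not blocked.

If $m=\rho(s_1)$, we use $\sqrt{fs_1/2}\le0.46f+0.272s_1$ and $s_1^3+6e^3\le T-8f^3$. Hölder's inequality gives
$$e+\frac f2+m\le0.96f+e+0.772s_1\le0.96f+1.057\,(T-8f^3)^{1/3}.$$
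The right side decreases for $f\ge0.3$, and it is less than $0.991$ at $f=0.3$. ∎

#### 5.3.2 The algorithm does not get stuck again

**Lemma 17.** *Edge Packing does not get stuck in (C3).*

*Proof.* Suppose that it gets stuck at a ball of diameter $s$. Then all six faces are used, and every edge is used or blocked. Let $V\le T$ be the sum of the cubed diameters of the placed balls and the current ball.

We distribute each corner's share equally among its three edges. If the share is a convex function $H$ of the diameter, an edge with mean corner diameter $\bar y$ receives at least $\frac23H(\bar y)$. We always have $\bar y>0.3$. On a blocked edge we have $\bar y>(1-s)/2$.

*Case $s\ge0.246$.* Take $H(y)=y^3$. A blocked edge accounts for at least $(1-s)^3/12$ of $V$. A used edge, together with its ball, accounts for at least $0.018+s^3$. The face balls and the current ball account for at least $0.027+6s^3$. Thus
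$$V\ge\min\big\{(1-s)^3+6s^3+0.027,\ \ 0.243+18s^3\big\}.$$
The first term exceeds $0.53$ for all $s$, and the second exceeds $0.51$. This contradicts $V\le T$.

*Case $s<0.246$.* Since the test has failed,
$$G+V\le D(s)+T<0.01924+3s(1-s). \tag{3}$$
We bound the share of each ball in $G+V$ from below.

- A corner ball of diameter $y$ has share at least $H(y)=y^3+g(y,s)$. This function is convex and increasing for $y\ge s$.
- An edge ball has share at least $1.15s^3$.
- A face ball has share at least $-0.095s^3$, and the current ball has share $s^3$. Together these seven balls give at least $0.43s^3$.

An edge ball or face ball of diameter greater than $0.3$ exceeds its bound by at least $0.47s(0.3-s)$. For an edge ball, this follows from $0.3^3-s^3\ge0.47s(0.3-s)$. For a face ball, it follows from Lemma 11 with $a\ge(0.3-s)/2$ and $s<0.246$.

By Lemma 14, at least $j$ such balls have been placed. We assign one such bonus to each of the $j$ edges that were used in (C2). All other edges have $\bar y\ge1/3$.

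Each edge is now of one of three types: blocked; used with $\bar y\ge1/3$; or used with a bonus. Hence $G+V-0.43s^3$ is at least the minimum of
$$8H\Big(\frac{1-s}2\Big),\qquad 8H\Big(\frac13\Big)+13.8s^3,\qquad 8H(0.3)+13.8s^3+5.64s(0.3-s).$$
Subtract the right side of (3) from the three resulting bounds for $G+V$. The differences are at least the following cubics.

| Cubic | Minimum on $[0,0.246]$ |
|---|---|
| $1.1207-5.902s+5.776s^2-0.752s^3$ | $>0.007$, at $s=0.246$ |
| $0.3185-2.7698s+3.261s^2+14.06s^3$ | $>0.006$, at $s\approx0.190$ |
| $0.227-1.1216s-2.405s^2+14.06s^3$ | $>0.012$, at $s\approx0.230$ |

All three are positive, which contradicts (3). ∎

So the algorithm always produces a packing. Together with Lemma 5 and the identity $2\big((3-\sqrt3)/2\big)^3=T$, this proves Theorem 1.

## 6 Analysis in high dimensions

Put
$$L=\sqrt{2d},\qquad s_*=\big(1+\sqrt{2/d}\big)^{-1}.$$
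Since $s_*^d=(1+o(1))e^{1-L}$, Theorem 2 states that
$$T_d=(1+o(1))\,\frac{eL}2\,s_*^d .$$
Logarithms are natural.

### 6.1 The upper bound

For $N$ numbers in an interval of length $1-s$, the squared pairwise differences sum to at most $\lfloor N^2/4\rfloor(1-s)^2$. Sum this over all coordinates. If $N$ balls of diameter $s$ can be packed, we obtain
$$\binom N2s^2\le d\,\lfloor N^2/4\rfloor(1-s)^2 .$$
In particular,
$$s\le\Big(1+\sqrt{2(N-1)/(Nd)}\Big)^{-1}.$$
For $N=\lfloor L/2\rfloor$, the $d$-th power of this bound is $(e+o(1))s_*^d$. This proves the upper bound in Theorem 2.

For $N=3$ and $d=7$, the first inequality gives $T_7<0.210$. Two equal balls only give $0.212\ldots$, so they fail to be a worst case already in dimension 7.

### 6.2 Reduction to sign vectors

Fix $\varepsilon\in(0,1)$ and let $d$ be large. Constants may depend on $\varepsilon$, but not on the balls. We show that a packing exists if
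$$\sum s_i^d\le e^{-3\varepsilon}\,\frac{eL}2\,s_*^d. \tag{4}$$
Write $t_i=\sqrt d\,(1-s_i)$.

Balls with $t_i>5$ are inserted last, in order of decreasing size. The center of such a ball ranges over a cube of volume greater than $(25/d)^{d/2}$. The balls placed earlier forbid a volume of at most
$$\omega_d\sum s_i^d\le\omega_d\le(2\pi e/d)^{d/2}.$$
Since $2\pi e<25$, there is always room. So we may assume $t_i\le5$ for all $i$.

Write $s_i=s_*+y_i/d$. Then $t_i=t_*-y_i/\sqrt d$, where $t_*=\sqrt2s_*$. We use two estimates:

- $s_i^d=(1+o(1))s_*^de^{y_i}$, uniformly for $|y_i|\le\log d$;
- $s_i^d\ge s_*^de^{2y_i}$ for $y_i\le0$.

By (4), all $y_i$ are at most $\log d$. Also, for every $Y\ge0$, at most $2Le^{2Y}$ balls have $y_i\ge-Y$.

We put ball $i$ into the corner given by a vector $v_i\in\{\pm1\}^d$. Let $t=(t_i+t_j)/2$ and $r=\langle v_i,v_j\rangle/d$. The squared distance of the centers of balls $i$ and $j$ is
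$$\tfrac14\big(t_i^2+t_j^2-2rt_it_j\big)\ge\tfrac12t^2(1-r).$$
So these balls do not overlap if
$$\langle v_i,v_j\rangle\le b_{ij}:=d\,\psi(t),\qquad\text{where }\ \psi(t)=1-2\Big(\frac1t-\frac1{\sqrt d}\Big)^2. \tag{5}$$

The function $\psi$ vanishes at $t_*$ and has $\psi'(t_*)=\sqrt2/s_*^2$. On $[1,5]$, its derivative is bounded below by a positive constant, and its second derivative is bounded. Hence, for some constant $c>0$,
$$\begin{aligned}
b_{ij}&=-d(y_i+y_j)/L+O(\log^2d)&&\text{if }|y_i+y_j|\le2\log d,\\
b_{ij}&\ge c\sqrt d\,|y_i+y_j|&&\text{if }y_i+y_j\le0,\\
b_{ij}&\ge-2\sqrt d\log d&&\text{always.}
\end{aligned}\tag{6}$$

Let $\lambda=(\log d)/100$. Call a ball *heavy* if $y_i>\lambda$, *medium* if $-2\lambda\le y_i\le\lambda$, and *light* otherwise. By (4), there are $O(d^{0.49})$ heavy balls and $O(d^{0.52})$ medium balls.

### 6.3 One random coordinate

We first construct random signs $X_i$, one for each ball, with suitable correlations.

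**Classes.** The heavy balls form class 0. Add dummy balls so that this class has exactly $n_0=\lceil d^{0.495}\rceil$ members.

For each medium ball, round $y_i$ to the multiple of $\varepsilon$ in $[y_i+\varepsilon,y_i+2\varepsilon)$. This creates $O(\log d)$ classes $a$, with rounded values $\hat y_a$. Add $\lceil d^{1/3}\rceil$ dummies to each of them, and let $n_a$ be the resulting size. Put
$$p_a=\sqrt{2e^{\hat y_a-1}/L}.$$
Then $p_a^2=O(d^{-0.49})$. By (4), we have $\sum_an_ap_a^2\le e^{-\varepsilon}+o(1)<1$. Since $e^{z-1}\ge z$ for all $z$,
$$p_ap_b\ge(\hat y_a+\hat y_b)/L. \tag{7}$$

**Class means.** Let $w=(\sqrt{n_a}\,p_a)_a$, indexed by the medium classes, so that $|w|<1$. Let $\xi$ be a vector of independent uniform signs with the same index set, and put $Z=(I-ww^{\mathsf T})^{1/2}\xi$. Let $\xi_0$ be a further independent uniform sign. Define
$$\theta=\frac{\log^2d}{\sqrt d},\qquad\beta=\theta\sqrt{2n_0},\qquad m_0=\frac{\xi_0}{\sqrt{2n_0}},\qquad m_a=\frac{Z_a}{\sqrt{n_a}}-\beta\xi_0 .$$
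We have $\beta^2=o(d^{-1/2})$. Since $|Z|=O(\sqrt{\log d})$, all these means lie in $[-1,1]$.

**Signs.** Given $\xi$ and $\xi_0$, we treat the classes independently. Consider a class of size $n$ with mean $m$. Round $nm$ randomly to one of the two neighboring integers $S\equiv n\pmod2$, so that $\mathbb ES=nm$. Then choose the signs of the class uniformly among those with sum $S$.

Conditionally, each sign has mean $m$, and $n^2m^2\le\mathbb ES^2\le n^2m^2+1$. So two distinct members of the class satisfy
$$\mathbb E X_iX_j=\frac{\mathbb ES^2-n}{n(n-1)}=\frac{n\,\mathbb Em^2-1}{n-1}+O(n^{-2}).$$
Each light ball receives a conditionally independent sign with mean $-\beta\xi_0$.

We have $\mathbb EZ_aZ_b=\mathbf 1[a=b]-w_aw_b$. This yields the following correlations for distinct balls.

| Pair | $\mathbb EX_iX_j$ |
|---|---|
| heavy, heavy | $-(1+o(1))/(2n_0)\le-\theta$ |
| heavy, not heavy | $-\theta$ |
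| medium, in classes $a$ and $b$ (possibly equal) | $-p_ap_b+o(d^{-1/2})$ |
| light, not heavy | $\beta^2$ |

### 6.4 Cancelling the sampling error

Let $d'=\lceil d^{0.9}\rceil$. We fill the first $d-d'$ coordinates of the vectors $v_i$ with independent copies of $(X_i)_i$. The resulting inner products have errors of order $\sqrt d$, which is too large for medium balls. We use the last $d'$ coordinates to cancel these errors.

Call the heavy and medium balls, including the dummies, the *core*. It has $M=O(d^{0.52})$ members. Let $\Sigma=(\mathbb EX_iX_j)$ be its correlation matrix. The off-diagonal entries are $O(d^{-0.49})$, so $\|\Sigma\|=O(d^{0.03})$.

Let $E$ be the Gram matrix of the core in the first $d-d'$ coordinates, minus $(d-d')\Sigma$. Its diagonal is zero. For at most $d$ independent samples of a vector in $\{\pm1\}^M$, the matrix Bernstein inequality [15, Section 1.6.3] gives
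$$\mathbb E\|E\|=O\Big(\sqrt{dM\|\Sigma\|\log d}+M\log d\Big)=O(d^{0.8}).$$
By the inequalities of Markov and Hoeffding, with probability $1-o(1)$ we have
$$\|E\|\le d^{0.85}\qquad\text{and}\qquad\max|E_{ij}|\le\sqrt d\log d .$$

On this event, define $\Gamma_{ii}=1$ and $\Gamma_{ij}=-\sin\big(\pi E_{ij}/(2d')\big)$ for $i\ne j$. Then
$$\|\Gamma-I\|\le\frac{\pi\|E\|}{2d'}+O\big(M(d^{-0.4}\log d)^3\big)=o(1).$$
So $\Gamma$ is a covariance matrix. Outside this event, take $\Gamma=I$.

Fill each of the last $d'$ coordinates of the core, independently, with the signs of a centered Gaussian vector with covariance $\Gamma$. On the above event, the signs of $i$ and $j$ have correlation
$$\frac2\pi\arcsin\Gamma_{ij}=-\frac{E_{ij}}{d'}.$$
Light balls receive independent uniform signs in these coordinates. It remains to verify (5).

**Pairs in the core.** By Hoeffding's inequality, with probability $1-o(1)$ all these pairs satisfy
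$$\langle v_i,v_j\rangle=(d-d')\Sigma_{ij}+O(\sqrt{d'}\log d)=d\,\Sigma_{ij}+o(\sqrt d).$$
If one of the balls is heavy, this is at most $-\sqrt d\log^2d+o(\sqrt d)$. If both are medium, then by (7) it is at most $-d(y_i+y_j+2\varepsilon)/L+o(\sqrt d)$. In both cases, (6) implies (5).

**Pairs with a light ball.** Let $j$ be light, let $y_i\ge y_j$, and put $Y=-y_j>2\lambda$. The inner product $\langle v_i,v_j\rangle$ is a sum of $d$ independent signs. Its expectation is at most $b_{ij}-c'Y\sqrt d$ for a constant $c'>0$, as the following two cases show.

- If $i$ is not heavy, or if $Y\ge2\log d$, then $y_i+y_j\le-Y/2$. So $b_{ij}\ge cY\sqrt d/2$, while the expectation is at most $d\beta^2=o(\sqrt d)$.
- If $i$ is heavy and $Y<2\log d$, the expectation is $-(1-o(1))\sqrt d\log^2d$, while $b_{ij}\ge-2\sqrt d\log d$.

By Hoeffding's inequality, the pair violates (5) with probability at most $\exp(-c'^2Y^2/2)$. There are $O(d\,e^{4k})$ pairs with $k\le Y<k+1$. So the probability that any such pair violates (5) is at most
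$$\sum_{k\ge\lfloor2\lambda\rfloor}O\big(d\,e^{4k-c'^2k^2/2}\big)=o(1).$$

Thus, with positive probability, (5) holds for all pairs, and we obtain a packing. Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎

## 7 Conclusion and future directions

We have determined the critical density for balls in a cube exactly in dimension three, and asymptotically in high dimensions. The exact value remains open for every fixed $d\ge4$. In particular, we do not know whether two balls are a worst case in dimensions 4, 5 and 6.

Theorem 3 separates the small objects of a worst-case packing problem from the large ones, whatever the shape of the container. A natural next target is the conjecture of Soifer and Novotný, which we do not settle. For centrally symmetric bodies, the proof of Corollary 4 already gives the conjectured constant $1/2$ unless the largest ratio lies strictly between $(3-\sqrt2)/7$ and $(3+\sqrt2)/7$.
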